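\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.72,0.76},marginratio={1:1}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{{\hat\beta}}
\DeclareMathOperator{\Var}{\mathbb{V}ar}

\title[A short proof for the subcritical 2d KPZ equation]{A short proof of Edwards-Wilkinson fluctuations\\ for the subcritical two-dimensional KPZ equation}
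\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two-dimensional KPZ equation with noise smoothed on scale $\eps$ and multiplied by $\hb\sqrt{2\pi/\log\eps^{-1}}$. Caravenna, Sun and Zygouras proved that its fluctuations are of Edwards-Wilkinson type for every $\hb\in(0,1)$. We give a short and self-contained proof of their theorem, based on It\^o calculus and Lyapunov's central limit theorem. The main step shows that the solution of the Stochastic Heat Equation factorizes at any intermediate time, with an $L^2$ error of order $1/\log\eps^{-1}$. This is smaller than the fluctuations, so one can simply take logarithms. The proof also covers the directed polymer model, for which it removes the concentration assumption on the disorder.
\end{abstract}

\maketitle

\section{Introduction and main results}

We begin with the statement for the KPZ equation and a comparison with earlier proofs. We then turn to the directed polymer model, and end with a plan of the paper.

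\subsection{The KPZ equation in dimension two}

Let $\xi$ be a space-time white noise on $[0,\infty)\times\R^2$. Given an even probability density $j\in C_c(\R^2)$, set $j_\eps(x):=\eps^{-2}j(x/\eps)$ and $\xi^\eps:=j_\eps*\xi$. Let $u^\eps$ be the It\^o solution of the \emph{mollified Stochastic Heat Equation} (SHE)
\begin{equation}\label{eq:SHE}
\partial_t u^\eps=\tfrac12\Delta u^\eps+\beta_\eps\,u^\eps\,\xi^\eps,\qquad u^\eps(0,\cdot)\equiv1,\qquad
\beta_\eps:=\hb\sqrt{\frac{2\pi}{\log\eps^{-1}}}\,.
\end{equation}
Then $h^\eps:=\log u^\eps$ is the solution, started from zero, of the \emph{mollified KPZ equation}\footnote{The first arXiv version of \cite{CSZ20} prints $C_\eps$ without the factor $\frac12$. The value given here is the one for which $h^\eps=\log u^\eps$. The centered field $\mathfrak h^\eps$ does not depend on $C_\eps$.}
\begin{equation*}
\partial_t h^\eps=\tfrac12\Delta h^\eps+\tfrac12|\nabla h^\eps|^2+\beta_\eps\,\xi^\eps-C_\eps,\qquad
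C_\eps:=\tfrac12\,\beta_\eps^2\,\eps^{-2}\int_{\R^2}j(x)^2\,\dd x\,.
\end{equation*}

The limit of $h^\eps$ is described by the solution $v^{(c)}$ of the \emph{Edwards-Wilkinson equation} $\partial_tv=\frac12\Delta v+c\,\xi$ with $v(0,\cdot)\equiv0$. Writing $\langle f,\phi\rangle:=\int_{\R^2}f\phi$, we have
\begin{equation}\label{eq:EW}
\langle v^{(c)}(t,\cdot),\phi\rangle\sim N\Big(0,\ c^2\int_0^t\!\int_{\R^2}(g_s*\phi)(x)^2\,\dd x\,\dd s\Big),\qquad
g_s(x):=\frac{e^{-|x|^2/2s}}{2\pi s}\,.
\end{equation}
Our purpose is to give a simple proof of the following result of Caravenna, Sun and Zygouras \cite[Theorem~1.1]{CSZ20}.

\begin{theorem}[Edwards-Wilkinson limit for KPZ]\label{th:KPZ}
Fix $\hb\in(0,1)$ and set
\begin{equation*}
\mathfrak h^\eps(t,x):=\frac{h^\eps(t,x)-\bbE[h^\eps(t,x)]}{\beta_\eps}\,,\qquad
c_\hb:=\frac1{\sqrt{1-\hb^2}}\,,\qquad \sigma_\hb^2:=\log\frac1{1-\hb^2}\,.
\end{equation*}
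For all $t>0$ and $\phi\in C_c(\R^2)$ we have $\bbE[h^\eps(t,x)]\to-\frac12\sigma_\hb^2$ as $\eps\downarrow0$, and
\begin{equation}\label{eq:main}
\langle\mathfrak h^\eps(t,\cdot),\phi\rangle\ \xrightarrow[\eps\downarrow0]{d}\ \langle v^{(c_\hb)}(t,\cdot),\phi\rangle\,.
\end{equation}
\end{theorem}

\begin{remark}
The only facts about the SHE that we take for granted are its mild formulation and its Feynman-Kac formula, for fixed $\eps$. In particular, the log-normal limit of $u^\eps(t,x)$ and the Gaussian limit of $\mathfrak u^\eps:=(u^\eps-1)/\beta_\eps$, both due to \cite{CSZ17}, are proved along the way. The proof also gives the rate
\begin{equation}\label{eq:rate}
\bbE\big|\langle\mathfrak h^\eps(t,\cdot)-\mathfrak u^\eps(t,\cdot),\phi\rangle\big|\le C\,\beta_\eps\log\beta_\eps^{-1}\,.
\end{equation}
\end{remark}

Let us review earlier work. For small $\hb$, tightness of $\mathfrak h^\eps$ on the torus was shown by Chatterjee and Dunlap \cite{ChD20}, and \eqref{eq:main} was obtained by Gu \cite{G20} with Malliavin calculus. The proof for all $\hb<1$ in \cite{CSZ20} splits the chaos expansion of $u^\eps$ over several space-time regions. It also needs hypercontractivity, concentration of measure and, through \cite{CSZ17}, the fourth moment theorem. Caravenna and Cottini \cite{CC22} replaced the last ingredient by an approximation with sums of independent variables, but kept the linearization of \cite{CSZ20}. Nakajima and Nakashima \cite{NN23} found another proof, which allows general initial data. It combines the martingale central limit theorem with a homogenization argument and a local limit theorem for point-to-point partition functions. Cosco and Donadini \cite{CoD24} gave an elementary proof of the one-point limit, and asked whether their method could lead to an elementary treatment of \eqref{eq:main}.

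Several ideas used below come from this literature.
\begin{itemize}
\item The plan of writing $\log u^\eps$ as a local term, a linear term and an error is from \cite[Section~2.1]{CSZ20}.
\item Approximate factorizations in time appear in \cite{CSZ20,CoD24} and, at the critical point, in \cite{GT26,B+26}. The closest in method is that of Dunlap and Gu \cite{DG22} (see also \cite{DGr23}). Working with the mild formulation, they switch the noise off on a time interval and then replace the solution by a random constant.
\item We deduce log-normality from factorization as in \cite{CoD24}, and we treat the linear term with independent time blocks as in \cite{CC22}.
\item The stopping argument for negative moments follows Junk \cite{J22} (see also \cite{BM22}), who obtained small negative moments in weak disorder. We note that, combined with log-normality, it yields all negative moments.
\end{itemize}

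The main new ingredient is Proposition~\ref{prop:fact}: a factorization that holds pointwise, with no noise-free interval, and with an error $O(\beta_\eps^2)$ that is uniform in the splitting time. Its proof takes half a page. It drives every later step, and none of the tools listed above for \cite{CSZ20,G20,NN23} is needed.

\subsection{Directed polymers}

Let $S$ be the simple symmetric random walk on $\Z^2$, with expectation $\E_x$ when $S_0=x$. Let $(\omega(n,x))_{n\in\N,x\in\Z^2}$ be i.i.d., with
\begin{equation}\label{eq:omega}
\bbE[\omega]=0,\qquad\bbE[\omega^2]=1,\qquad\bbE[e^{\beta_0|\omega|}]<\infty\ \text{ for some }\beta_0>0\,.
\end{equation}
With $\lambda(\beta):=\log\bbE[e^{\beta\omega}]$, the partition functions are
\begin{equation*}
Z_{n,\beta}(x):=\E_x\Big[e^{\sum_{i=1}^n(\beta\omega(i,S_i)-\lambda(\beta))}\Big]\,.
\end{equation*}

\begin{theorem}[Edwards-Wilkinson limit for directed polymers]\label{th:polymer}
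Assume \eqref{eq:omega}, and let $\beta_N\sim\hb\sqrt{\pi/\log N}$ with $\hb\in(0,1)$. For all $t>0$ and $\phi\in C_c(\R^2)$,
\begin{equation*}
\int_{\R^2}\frac{\log Z_{\lfloor tN\rfloor,\beta_N}(\lfloor x\sqrt N\rfloor)-\bbE[\log Z_{\lfloor tN\rfloor,\beta_N}(0)]}{\beta_N}\,\phi(x)\,\dd x
\ \xrightarrow[N\to\infty]{d}\ \langle v^{(\sqrt2c_\hb)}(t/2,\cdot),\phi\rangle\,.
\end{equation*}
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1.6]{CSZ20}, which assumes a concentration inequality for convex Lipschitz functions of $\omega$. That inequality forces $\bbP(|\omega|>r)\le Ce^{-r^\gamma/C}$ with $\gamma>1$, so it is strictly stronger than the integrability condition in \eqref{eq:omega}.
\end{remark}

\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:steps} states the factorization and reduces \eqref{eq:main} to three propositions.
\item Section~\ref{sec:moments} proves the moment bounds and the factorization, and identifies the centering.
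\item Section~\ref{sec:KPZ} proves the three propositions, which completes Theorem~\ref{th:KPZ}.
\item Section~\ref{sec:polymer} proves Theorem~\ref{th:polymer}.
\end{itemize}

\section{Proof steps and main ideas}\label{sec:steps}

We fix $\hb\in(0,1)$, $t>0$ and $\phi$, and abbreviate $\beta:=\beta_\eps$ and $u_s:=u^\eps(s,\cdot)$. The norms of $L^p(\bbP)$ and $L^2(\R^2)$ are $\|\cdot\|_p$ and $|\cdot|_2$, the heat semigroup is $G_sf:=g_s*f$, and $(\cF_s)$ is the filtration of the noise. \emph{All estimates are meant for $\eps$ small enough.} Constants $C$ may change from line to line, but they do not depend on $\eps$, on space variables, or on times in $[0,t]$.

\subsection{Two representations}

For $0\le a\le b$, the mild formulation of \eqref{eq:SHE} reads
\begin{equation}\label{eq:mild}
u_b(x)=G_{b-a}u_a(x)+\beta\int_a^b\!\!\int_{\R^2}g_{b-s}(x-y)\,u_s(y)\,\xi^\eps(\dd s,\dd y)\,.
\end{equation}
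By the stochastic Fubini theorem it follows that, for $r\ge0$,
\begin{equation}\label{eq:mild2}
G_ru_a(x)=1+\beta\int_0^a\!\!\int_{\R^2}g_{r+a-s}(x-y)\,u_s(y)\,\xi^\eps(\dd s,\dd y)\,.
\end{equation}
If $B$ is a Brownian motion started at $x$ under $\E_x$, the Feynman-Kac formula \cite{BC95} is
\begin{equation}\label{eq:FK}
u_b(x)=\E_x\Big[\exp\Big(\beta\int_0^b\xi^\eps(b-s,B_s)\,\dd s-C_\eps b\Big)\Big]\,.
\end{equation}
For a fixed path $B$, the exponential is log-normal with mean one. Hence $u_b$ is a positive stationary field with mean one. By Jensen's inequality, \emph{for fixed $\eps$} each positive or negative moment of $u_b(x)$ is bounded over $b\le t$.

We write $u_{a,b}$ for the solution at time $b$ \emph{restarted from the constant $1$ at time $a$}. It has the law of $u_{b-a}$ and depends only on the noise in $(a,b]\times\R^2$.

\subsection{Factorization and linearization}

The key estimate says that the noise before time $a$ affects $u_b(x)$, up to a small error, only through the factor $G_{b-a}u_a(x)=\bbE[u_b(x)\,|\,\cF_a]$.

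\begin{proposition}[Factorization]\label{prop:fact}
For all $0\le a\le b\le t$,
\begin{equation*}
\big\|u_b(x)-G_{b-a}u_a(x)\cdot u_{a,b}(x)\big\|_2\le C\beta^2\,.
\end{equation*}
\end{proposition}

The fluctuations we are after have size $\beta$, so this error can be ignored. We split shortly before time $t$, setting
\begin{equation*}
\delta:=\beta^{12},\qquad V:=G_\delta u_{t-\delta},\qquad W:=u_{t-\delta,t}\,.
\end{equation*}
Then $u_t\approx VW$. Since $\delta$ is only logarithmically small in $\eps$, the factor $V$ is close to $1$. We therefore define an error term $\cE$ by
\begin{equation}\label{eq:deco}
\log u_t(x)=\log W(x)+\big(V(x)-1\big)+\cE(x)\,.
\end{equation}

\begin{proposition}\label{prop:error}
We have $\|\cE(x)\|_1\le C\beta^2\log\beta^{-1}$.
\end{proposition}

The term $\log W$ is of order one, but its correlation length is about $\sqrt\delta$, so it averages out.

\begin{proposition}\label{prop:local}
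We have $\|\langle\log W-\bbE[\log W],\phi\rangle\|_1\le C\beta^2$.
\end{proposition}

The limit comes from the remaining term, which is a stochastic integral.

\begin{proposition}\label{prop:linear}
As $\eps\downarrow0$, $\beta^{-1}\langle V-1,\phi\rangle$ converges in law to $\langle v^{(c_\hb)}(t,\cdot),\phi\rangle$.
\end{proposition}

To obtain \eqref{eq:main}, center \eqref{eq:deco} (note that $\bbE[V]=1$), integrate against $\phi$, divide by $\beta$ and apply Propositions~\ref{prop:error}--\ref{prop:linear}. The limit of $\bbE[h^\eps(t,x)]$ is found in \eqref{eq:centering} below.

\section{Moment bounds and factorization}\label{sec:moments}

\subsection{Positive moments via It\^o's formula}

Let $p\ge2$, and let $M$ be a continuous martingale with $M_0=0$ and $\dd\langle M\rangle_s=Q_s\,\dd s$. Then $\|M_b\|_p^2\le(p-1)\int_0^b\|Q_s\|_{p/2}\,\dd s$, see \cite{Z67}. Indeed, after localization, It\^o's formula and H\"older's inequality give $\frac{\dd}{\dd s}\|M_s\|_p^p\le\frac{p(p-1)}2\|M_s\|_p^{p-2}\|Q_s\|_{p/2}$.

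For the integral of a predictable field $X$ against $\xi^\eps$ we have $Q_s=|j_\eps*X_s|_2^2$. So if $\|X_s(y)\|_p\le f_s(y)$, the inequalities of Minkowski and Young give
\begin{equation}\label{eq:basic}
\Big\|\int_0^b\!\!\int_{\R^2}X_s(y)\,\xi^\eps(\dd s,\dd y)\Big\|_p^2
\le(p-1)\int_0^b|j_\eps*f_s|_2^2\,\dd s\le(p-1)\int_0^b|f_s|_2^2\,\dd s\,.
\end{equation}
For the heat kernel, Young's inequality and the definition of $\beta$ yield
\begin{equation}\label{eq:theta}
k(s):=|j_\eps*g_s|_2^2\le\min\Big\{\frac1{4\pi s},\frac C{\eps^2}\Big\},\qquad
\theta_\eps:=\beta^2\int_0^tk(s)\,\dd s\le\hb^2+C\beta^2\,.
\end{equation}
\emph{From now on we fix $p\in(2,3]$ such that $(p-1)\hb^2<1$.} We will use \eqref{eq:basic} with this exponent and with exponent $2$.

\begin{lemma}\label{lem:pos}
For $0\le a\le t$ and $r\ge0$,
\begin{equation*}
\|u_a(x)\|_p\le C\,,\qquad\|G_ru_a(x)-1\|_p^2\le C\beta^2\log\Big(1+\frac a{r+\eps^2}\Big)\,.
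\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eq:mild2} with $r=0$ and \eqref{eq:basic}, the finite quantity $m:=\sup_{a\le t}\|u_a(x)\|_p$ satisfies $m\le1+\sqrt{(p-1)\theta_\eps}\,m$. Hence $m\le C$. The same two formulas now bound $\|G_ru_a(x)-1\|_p^2$ by $C\beta^2\int_r^{r+a}k(s)\,\dd s$, and $k(s)\le C/(s+\eps^2)$.
\end{proof}

\subsection{Second moment}

Let $J_\eps:=j_\eps*j_\eps$, and fix $R$ such that $j_\eps$ and $J_\eps$ vanish outside the ball of radius $R\eps$. Put $\Gamma_s(z):=\bbE[u_s(0)u_s(z)]$.

\begin{lemma}\label{lem:second}
For each $s\in(0,t]$ we have $\Gamma_s(z)\to c_\hb^2$ as $\eps\downarrow0$, uniformly in $|z|\le R\eps$.
\end{lemma}

\begin{proof}
It\^o's isometry gives
\begin{equation*}
\Gamma_s(z)=1+\beta^2\int_0^s\!\!\int_{\R^2}g_{2r}(z-y)\,J_\eps(y)\,\Gamma_{s-r}(y)\,\dd y\,\dd r\,.
\end{equation*}
Since $\Gamma_s(z)\le\Gamma_s(0)$ and $\int g_{2r}J_\eps=k(r)$, we get $\sup\Gamma\le1+\theta_\eps\sup\Gamma$, the supremum being over $[0,t]\times\R^2$. Thus $\sup\Gamma\le c_\hb^2+o(1)$.

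For the lower bound, let $\ell(s):=\liminf_{\eps\downarrow0}\inf\{\Gamma_{s'}(z):s\le s'\le t,\ |z|\le R\eps\}$. Keeping only $r\le s/2$ in the equation for $\Gamma_{s'}$, we find
\begin{equation*}
\ell(s)\ge1+\ell(s/2)\,\lim_{\eps\downarrow0}\beta^2\int_0^{s/2}\frac{e^{-R^2\eps^2/r}}{4\pi r}\,\dd r=1+\hb^2\,\ell(s/2)\,.
\end{equation*}
By iteration, $\ell(s)\ge\sum_{n\ge0}\hb^{2n}=c_\hb^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fact}}

Fix $a$, and for $0\le s\le t-a$ set
\begin{equation*}
V_s:=G_su_a,\qquad W_s:=u_{a,a+s},\qquad D_s:=u_{a+s}-V_sW_s,\qquad d:=\sup_{s,x}\|D_s(x)\|_2<\infty\,.
\end{equation*}
Multiply the mild equation for $W_s(x)$ by the $\cF_a$-measurable variable $V_s(x)$, and subtract the result from \eqref{eq:mild} with $b=a+s$. The initial terms cancel, leaving
\begin{equation}\label{eq:D}
D_s(x)=\beta\int_0^s\!\!\int_{\R^2}g_{s-r}(x-y)\Big\{D_r(y)+\big(V_r(y)-V_s(x)\big)W_r(y)\Big\}\,\xi^\eps(a+\dd r,\dd y)\,.
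\end{equation}
We apply \eqref{eq:basic} with exponent $2$ to each of the two terms in braces. Since $W_r$ is independent of $\cF_a$ and bounded in $L^2(\bbP)$, and $g_{s-r}\le1/(s-r)$, we obtain
\begin{equation}\label{eq:D2}
\|D_s(x)\|_2\le\sqrt{\theta_\eps}\,d+C\beta\Big(\int_0^s\frac{I(r,s)}{s-r}\,\dd r\Big)^{1/2},
\end{equation}
where $I(r,s):=\int g_{s-r}(x-y)\,\|V_r(y)-V_s(x)\|_2^2\,\dd y$. By \eqref{eq:mild2}, \eqref{eq:basic} and Lemma~\ref{lem:pos},
\begin{align*}
\|V_r(y)-V_s(x)\|_2^2&\le C\beta^2\int_0^a\big|g_{r+w}(y-\cdot)-g_{s+w}(x-\cdot)\big|_2^2\,\dd w\\
&=C\beta^2\int_0^a\big\{g_{2(r+w)}(0)+g_{2(s+w)}(0)-2g_{r+s+2w}(x-y)\big\}\,\dd w\,.
\end{align*}
Integration against $g_{s-r}(x-y)\,\dd y$ turns $g_{r+s+2w}(x-y)$ into $g_{2(s+w)}(0)$. Therefore
\begin{equation}\label{eq:I}
I(r,s)\le C\beta^2\int_0^\infty\Big(\frac1{r+w}-\frac1{s+w}\Big)\dd w=C\beta^2\log\frac sr\,.
\end{equation}
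This bound vanishes at $r=s$, and so removes the logarithmic divergence in \eqref{eq:D2}:
\begin{equation*}
\int_0^s\frac{\log(s/r)}{s-r}\,\dd r=\frac{\pi^2}6\qquad\text{for every }s>0\,.
\end{equation*}
Hence $d\le\sqrt{\theta_\eps}\,d+C\beta^2$. By \eqref{eq:theta} and $\hb<1$, we conclude that $d\le C\beta^2$.\qed

\subsection{Negative moments via log-normality}

Iterating the factorization identifies the one-point limit.

\begin{lemma}\label{lem:lognormal}
As $\eps\downarrow0$, $\log u_t(x)$ converges in law to $N(-\frac12\sigma_\hb^2,\sigma_\hb^2)$.
\end{lemma}

\begin{proof}
Let $n:=\lceil1/\beta\rceil$, and set $\delta_i:=t\,\eps^{2i/n}$ and $a_i:=t-\delta_i$ for $0\le i\le n$. The variables
\begin{equation*}
Y_i:=G_{\delta_i}u_{a_{i-1},a_i}(x),\qquad1\le i\le n,
\end{equation*}
are independent and positive, with mean one. By Lemma~\ref{lem:pos},
\begin{equation*}
\|Y_i-1\|_p^2\le C\beta^2\log\frac{\delta_{i-1}}{\delta_i}\le\frac Cn\,,\qquad\|u_{a_n,t}(x)-1\|_2\le C\beta\,.
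\end{equation*}
In particular the products $\Pi_i:=Y_1\cdots Y_i$ satisfy $\|\Pi_i\|_2\le C$. The difference $u_{a_{i-1},t}(x)-Y_i\,u_{a_i,t}(x)$ is independent of $\Pi_{i-1}$. Its $L^2$ norm is at most $C\beta^2$, by Proposition~\ref{prop:fact} shifted in time. A telescopic sum then gives
\begin{equation}\label{eq:product}
\|u_t(x)-\Pi_n\|_2\le C(n\beta^2+\beta)\longrightarrow0\,.
\end{equation}
By Lemma~\ref{lem:second}, $\prod_i(1+\Var Y_i)=\bbE[\Pi_n^2]\to c_\hb^2$. As $\Var Y_i\le C/n$, this means that $\sum_i\Var Y_i\to\sigma_\hb^2$.

Now fix a purely imaginary $z$. Uniformly in $y>0$,
\begin{equation*}
y^z=1+z(y-1)+\tfrac12z(z-1)(y-1)^2+O(|y-1|^p)\,,
\end{equation*}
by Taylor's formula if $|y-1|\le\frac12$, and because $|y^z|=1$ otherwise. Consequently
\begin{equation*}
\bbE[e^{z\log\Pi_n}]=\prod_{i=1}^n\Big(1+\tfrac12z(z-1)\Var Y_i+O(n^{-p/2})\Big)\longrightarrow e^{\frac12z(z-1)\sigma_\hb^2}\,.
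\end{equation*}
So $\Pi_n$ has the required log-normal limit, and by \eqref{eq:product} so does $u_t(x)$.
\end{proof}

\begin{lemma}\label{lem:neg}
For every $\kappa>0$ we have $\limsup_{\eps\downarrow0}\,\sup_{s\le t}\bbE[u_s(x)^{-\kappa}]<\infty$.
\end{lemma}

\begin{proof}
Reversing time in \eqref{eq:FK}, we see that $u_s(x)$ has the law of
\begin{equation*}
Z_s:=\E_0\Big[\exp\Big(\beta\int_0^s\xi^\eps(r,B_r)\,\dd r-C_\eps s\Big)\Big]\,.
\end{equation*}
This is a positive martingale, and it is continuous because $(\cF_s)$ is generated by Brownian motions. By convexity, $\bbE[Z_s^{-\kappa}]\le m:=\bbE[Z_t^{-\kappa}]<\infty$ for $s\le t$, so it suffices to bound $m$.

By the Markov property of $B$, we have $Z_t/Z_s=\int Z_{s,t}(y)\,\mu_s(\dd y)$. Here $\mu_s$ is an $\cF_s$-measurable probability measure, and each $Z_{s,t}(y)$ is a copy of $Z_{t-s}$ independent of $\cF_s$. By Jensen's inequality,
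\begin{equation}\label{eq:restart}
\bbE\big[(Z_t/Z_s)^{-\kappa}\,\big|\,\cF_s\big]\le m\,.
\end{equation}
Fix $\eta\in(0,1)$ and let $\tau:=\inf\{s:Z_s\le\eta\}$. Round $\tau$ up to a multiple of $t/l$, apply \eqref{eq:restart} to each possible value, and let $l\to\infty$. Fatou's lemma gives $\bbE[(Z_t/Z_\tau)^{-\kappa};\tau\le t]\le m\,\bbP(\tau\le t)$. Since $Z_\tau=\eta$ on $\{\tau\le t\}$, while $Z_t>\eta$ on $\{\tau>t\}$,
\begin{equation}\label{eq:selfbound}
m\le\eta^{-\kappa}+m\,\eta^{-\kappa}\,\bbP(\tau\le t)\,.
\end{equation}
By optional stopping and Markov's inequality, $\bbP(\tau\le t,\,Z_t>2\eta)\le\frac12\bbP(\tau\le t)$, whence
\begin{equation}\label{eq:tau}
\bbP(\tau\le t)\le2\,\bbP(Z_t\le2\eta)\,.
\end{equation}
A log-normal law gives mass $o(\eta^\kappa)$ to $[0,2\eta]$ as $\eta\downarrow0$. By Lemma~\ref{lem:lognormal} we can therefore fix $\eta$ so that $\bbP(Z_t\le2\eta)\le\eta^\kappa/4$ for all small $\eps$. Then \eqref{eq:selfbound} gives $m\le2\eta^{-\kappa}$.
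\end{proof}

Since $(\log y)^2\le y+y^{-1}$, Lemma~\ref{lem:neg} shows that $\log u_t(x)$ is bounded in $L^2(\bbP)$. Lemma~\ref{lem:lognormal} then yields the claim about the centering in Theorem~\ref{th:KPZ}:
\begin{equation}\label{eq:centering}
\bbE[h^\eps(t,x)]\longrightarrow-\tfrac12\sigma_\hb^2\,.
\end{equation}

\begin{remark}
For Gaussian disorder, negative moments can also be bounded with Chen's convexity theorem \cite{C23}, as observed by Liu and Xie; see \cite[Section~1]{B+26} and \cite[Proposition~2.4]{CNZ26}. The argument above needs no such input, and it extends to non-Gaussian disorder.
\end{remark}

\section{The Edwards-Wilkinson limit for KPZ}\label{sec:KPZ}

\subsection{Proof of Proposition~\ref{prop:error}}

We omit $x$ from the notation. By Lemma~\ref{lem:neg}, all negative moments of $u_t$ and $W$ are bounded. So are those of $V$, by Jensen's inequality. Write $\cE=\log\frac{u_t}{VW}-(V-1-\log V)$. From $1-y^{-1}\le\log y\le y-1$ we get
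\begin{equation*}
|\cE|\le|u_t-VW|\Big(\frac1{u_t}+\frac1{VW}\Big)+\frac{(V-1)^2}V\,.
\end{equation*}
By H\"older's inequality, Proposition~\ref{prop:fact} and Lemma~\ref{lem:pos},
\begin{equation*}
\|\cE\|_1\le C\,\|u_t-VW\|_2+C\,\|V-1\|_p^2\le C\beta^2+C\beta^2\log(t/\delta)\,.
\end{equation*}
Since $\delta=\beta^{12}$, this is the claim.\qed

\subsection{Proof of Proposition~\ref{prop:local}}

We may replace $W$ by $u_\delta$, which has the same law. Define $\bar u(x)\le u_\delta(x)$ by keeping in \eqref{eq:FK} only the paths with $\max_{s\le\delta}|B_s-x|\le\beta^4$. Then $\bbE[u_\delta(x)-\bar u(x)]$ is the probability of the discarded paths, which is at most $2\delta/\beta^8=2\beta^4$ by Doob's inequality.

Set $L(x):=\log(\bar u(x)+\beta^2)$. Comparing both $\log u_\delta$ and $L$ with $\log(u_\delta+\beta^2)$, we find
\begin{equation*}
\bbE\big|\log u_\delta(x)-L(x)\big|\le\beta^2\,\bbE[u_\delta(x)^{-1}]+\beta^{-2}\,\bbE[u_\delta(x)-\bar u(x)]\le C\beta^2\,.
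\end{equation*}
The map $y\mapsto\log(y+\beta^2)$ is $\beta^{-2}$-Lipschitz on $[0,\infty)$, so $\Var L(x)\le\beta^{-4}\,\bbE[u_\delta(x)^2]\le C\beta^{-4}$. Moreover $L(x)$ depends only on the noise within distance $\beta^4+R\eps\le2\beta^4$ of $x$. Thus $L(x)$ and $L(y)$ are independent for $|x-y|>4\beta^4$, and
\begin{equation*}
\Var\langle L,\phi\rangle\le C\beta^{-4}\iint_{|x-y|\le4\beta^4}|\phi(x)\phi(y)|\,\dd x\,\dd y\le C\beta^4\,.
\end{equation*}
The last two displays prove the proposition.\qed

\subsection{Proof of Proposition~\ref{prop:linear}}

Let $\phi_s:=G_{t-s}\phi$, so that $|\phi_s|_2\le|\phi|_2$. By \eqref{eq:mild2},
\begin{equation*}
X:=\beta^{-1}\langle u_t-1,\phi\rangle=\int_0^t\!\!\int_{\R^2}\phi_s(y)\,u_s(y)\,\xi^\eps(\dd s,\dd y)\,,
\end{equation*}
and $\beta^{-1}\langle V-1,\phi\rangle$ is the same integral stopped at time $t-\delta$. By \eqref{eq:basic} the two differ by $O(\sqrt\delta)$ in $L^2(\bbP)$, so it suffices to find the limit of $X$. (Together with Propositions~\ref{prop:error} and~\ref{prop:local}, this also proves \eqref{eq:rate}.) By It\^o's isometry, Lemma~\ref{lem:second} and bounded convergence,
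\begin{equation}\label{eq:var}
\bbE[X^2]=\int_0^t\!\!\int_{\R^2}J_\eps(z)\,\Gamma_s(z)\,\langle\phi_s,\phi_s(\cdot+z)\rangle\,\dd z\,\dd s
\ \longrightarrow\ c_\hb^2\int_0^t|\phi_s|_2^2\,\dd s\,,
\end{equation}
which is the variance in \eqref{eq:EW} for $c=c_\hb$.

Let $n:=\lceil1/\beta\rceil$ and $t_i:=it/n$. We restart the solution at each $t_i$, and define
\begin{equation*}
X_i:=\int_{t_{i-1}}^{t_i}\int_{\R^2}\phi_s(y)\,u_{t_{i-1},s}(y)\,\xi^\eps(\dd s,\dd y),\qquad1\le i\le n\,.
\end{equation*}
These variables are independent and centered. For $a<s\le t$, Proposition~\ref{prop:fact}, independence and Lemma~\ref{lem:pos} give
\begin{equation}\label{eq:forget}
\|u_s(y)-u_{a,s}(y)\|_2^2\le C\beta^4+2\,\|G_{s-a}u_a(y)-1\|_2^2\,\|u_{a,s}(y)\|_2^2\le C\beta^2\Big(1+\log\frac t{s-a}\Big).
\end{equation}
Hence, by \eqref{eq:basic},
\begin{equation*}
\Big\|X-\sum_{i=1}^nX_i\Big\|_2^2\le C\beta^2\,n\int_0^{t/n}\Big(1+\log\frac tr\Big)\dd r\le C\beta^2\log n\longrightarrow0\,.
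\end{equation*}
In particular $\sum_i\bbE[X_i^2]$ converges to the limit in \eqref{eq:var}. Again by \eqref{eq:basic}, we have $\|X_i\|_p^2\le C/n$, so $\sum_i\bbE|X_i|^p\le Cn^{1-p/2}\to0$. By Lyapunov's theorem $\sum_iX_i$, and with it $X$, converges in law to a centered Gaussian with that variance.\qed

\medskip
Theorem~\ref{th:KPZ} is now proved.

\section{The Edwards-Wilkinson limit for directed polymers}\label{sec:polymer}

We prove Theorem~\ref{th:polymer} by the same steps, with sums in place of integrals. The only point that needs a further argument is Lemma~\ref{lem:neg}, because the martingale $Z$ now has jumps. We write $\beta:=\beta_N$ and $T:=\lfloor tN\rfloor$, and take $N$ large.

\subsection{The discrete equation}

Let $q_s(x)$ be the transition kernel of $S$. In this section $G_s$ denotes convolution with $q_s$, and $k(s):=\sum_xq_s(x)^2=q_{2s}(0)$. Recall that $\max_xq_s(x)\le C/s$ and $k(s)\sim1/(\pi s)$. The variables
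\begin{equation*}
\zeta_{s,y}:=\beta^{-1}\big(e^{\beta\omega(s,y)-\lambda(\beta)}-1\big)
\end{equation*}
are i.i.d.\ and centered. By \eqref{eq:omega} and dominated convergence, $\|\zeta\|_r\to\|\omega\|_r$ for each $r\in[1,\infty)$.

Define $u_0:=1$ and $u_b:=G_1[(1+\beta\zeta_{b,\cdot})u_{b-1}]$, and define $u_{a,b}$ by the same recursion started from $1$ at time $a$. The analogues of \eqref{eq:FK} and \eqref{eq:mild} are
\begin{equation*}
u_b(x)=\E_x\Big[\prod_{i=1}^b(1+\beta\zeta_{b+1-i,S_i})\Big]
=G_{b-a}u_a(x)+\beta\sum_{s=a}^{b-1}\sum_yq_{b-s}(x-y)\,u_s(y)\,\zeta_{s+1,y}\,.
\end{equation*}
In particular, the fields $u_b$ and $Z_{b,\beta}$ have the same law.

For $p\ge2$, martingale differences satisfy $\|\sum_id_i\|_p^2\le(p-1)\sum_i\|d_i\|_p^2$, see \cite{R09}. Let $\cF_s$ be generated by the disorder up to time $s$, and list the sites $(s,y)$ in order of increasing time. For $\cF_s$-measurable $X_s(y)$ we get the following substitute for \eqref{eq:basic}:
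\begin{equation}\label{eq:basicd}
\Big\|\sum_{s,y}X_s(y)\,\zeta_{s+1,y}\Big\|_p^2\le(p-1)\,\|\zeta\|_p^2\sum_{s,y}\|X_s(y)\|_p^2\,.
\end{equation}
The role of $\theta_\eps$ is played by $\beta^2\|\zeta\|_2^2\sum_{s=1}^Tk(s)\to\hb^2$. Since $\|\omega\|_p\to1$ as $p\downarrow2$, we can fix $p\in(2,3]$ with $(p-1)\|\omega\|_p^2\,\hb^2<1$.

\subsection{Moment bounds and factorization}

Lemma~\ref{lem:pos} follows from \eqref{eq:basicd} as before, with $T$ and $1$ in place of $t$ and $\eps^2$.

In Lemma~\ref{lem:second} only $\Gamma_s:=\bbE[u_s(0)^2]$ is needed. It solves $\Gamma_s=1+\beta^2\|\zeta\|_2^2\sum_{r=1}^sk(r)\Gamma_{s-r}$. The same upper bound and the same iteration show that $\Gamma_s\to c_\hb^2$ uniformly in $\alpha N\le s\le T$, for each $\alpha\in(0,t)$.

In the proof of Proposition~\ref{prop:fact}, relations \eqref{eq:D} and \eqref{eq:D2} hold with sums over $0\le r<s$. The bound \eqref{eq:I} becomes
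\begin{equation*}
I(r,s)\le C\beta^2\sum_{w=1}^a\big(k(r+w)-k(s+w)\big)\le C\beta^2\sum_{i=r+1}^sk(i)\le C\beta^2\log\frac{s+1}{r+1}\,.
\end{equation*}
Since $\log\frac{s+1}{r+1}\le\frac{s-r}{\sqrt{(s+1)(r+1)}}$, we get $\sum_{r<s}I(r,s)/(s-r)\le C\beta^2$, and the proposition follows.

For Lemma~\ref{lem:lognormal} we take $\delta_i:=\lfloor T^{1-i/n}\rfloor$ and $a_i:=T-\delta_i$. Then $\delta_n=1$ and $\beta^2\log(\delta_{i-1}/\delta_i)\le C/n$, so the proof is unchanged.

We come to Lemma~\ref{lem:neg}. Let $Z_s:=Z_{s,\beta}(0)$ and $m:=\bbE[Z_T^{-\kappa}]$, which is finite for large $N$ by Jensen's inequality and \eqref{eq:omega}. With $\tau:=\min\{s:Z_s\le\eta\}$, relations \eqref{eq:restart} and \eqref{eq:tau} still hold, while \eqref{eq:selfbound} becomes
\begin{equation}\label{eq:selfboundd}
m\le\eta^{-\kappa}+m\,\bbE[Z_\tau^{-\kappa};\tau\le T]\,.
\end{equation}
To control the jump at time $\tau$, write $\rho_s:=Z_s/Z_{s-1}=\sum_y\mu_y(1+\beta\zeta_{s,y})$, where $\mu$ is an $\cF_{s-1}$-measurable probability vector. Let $\bbE'$ denote expectation given $\cF_{s-1}$. Jensen's inequality gives $\bbE'[\rho_s^{-2\kappa}]\le C$, and \eqref{eq:basicd} with exponent $8$ gives $\bbE'[(\rho_s-1)^8]\le C(\beta^2\sum_y\mu_y^2)^4$. By the inequalities of Cauchy-Schwarz and Markov,
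\begin{equation*}
\bbE'\big[\rho_s^{-\kappa};\rho_s<\tfrac12\big]\le C\Big(\beta^2\sum_y\mu_y^2\Big)^2\le C\beta^2\,\bbE'[(\rho_s-1)^2]\,.
\end{equation*}
On the event $\{\tau\ge s\}\in\cF_{s-1}$ we have $Z_{s-1}>\eta$. Distinguishing $\rho_\tau\ge\frac12$ from $\rho_\tau<\frac12$, we obtain
\begin{equation*}
\bbE[Z_\tau^{-\kappa};\tau\le T]\le(2/\eta)^\kappa\,\bbP(\tau\le T)+C\beta^2\eta^{-\kappa-2}\sum_{s=1}^T\bbE[(Z_s-Z_{s-1})^2]\,.
\end{equation*}
The last sum equals $\Var Z_T\le C$. By \eqref{eq:tau} and log-normality, the right hand side is at most $\frac12$ if we take first $\eta$ small and then $N$ large. So \eqref{eq:selfboundd} gives $m\le2\eta^{-\kappa}$.

\subsection{Proof of Theorem~\ref{th:polymer}}

Let $\phi^N(x)$ be the integral of $\phi$ over $\{y:\lfloor y\sqrt N\rfloor=x\}$, and read $\langle f,\phi\rangle$ as $\sum_xf(x)\phi^N(x)$. Note that $\sum_x|\phi^N(x)|\le C$ and $\max_x|\phi^N(x)|\le C/N$. We use the decomposition \eqref{eq:deco} with $T$ in place of $t$ and $\delta:=\lceil\beta^{12}N\rceil$.

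The proof of Proposition~\ref{prop:error} is unchanged. So is that of Proposition~\ref{prop:local}, with paths confined to distance $\beta^4\sqrt N$ from their starting point.

In Proposition~\ref{prop:linear} we take $\phi_s:=G_{T-s}\phi^N$, which satisfies $\sum_y\phi_s(y)^2\le C/N$, and $t_i:=\lfloor iT/n\rfloor$. The bound \eqref{eq:forget} holds for $a\le s<T$ with $\frac T{s-a+1}$ in place of $\frac t{s-a}$. By \eqref{eq:basicd} we again have $\|X-\sum_iX_i\|_2^2\le C\beta^2\log n$ and $\|X_i\|_p^2\le C/n$. It remains to compute the limit of
\begin{equation*}
\bbE[X^2]=\frac{\|\zeta\|_2^2}N\sum_{r=1}^T\Gamma_{T-r}\,\E_0[A_N(S_{2r})],\qquad A_N(z):=N\sum_x\phi^N(x)\,\phi^N(x+z)\,.
\end{equation*}
Uniformly in $z$, we have $A_N(z)=\int\phi(y)\phi(y+z/\sqrt N)\,\dd y+o(1)$. If $r/N\to\alpha>0$, then $S_{2r}/\sqrt N$ converges in law to the density $g_\alpha$, so $\E_0[A_N(S_{2r})]\to|g_{\alpha/2}*\phi|_2^2$. By bounded convergence,
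\begin{equation*}
\bbE[X^2]\longrightarrow c_\hb^2\int_0^t|g_{\alpha/2}*\phi|_2^2\,\dd\alpha=2c_\hb^2\int_0^{t/2}|g_s*\phi|_2^2\,\dd s\,.
\end{equation*}
By \eqref{eq:EW} this is the variance of $\langle v^{(\sqrt2c_\hb)}(t/2,\cdot),\phi\rangle$, and Lyapunov's theorem concludes the proof.\qed

\end{document}
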